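\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate{leftmargin=*}

\let\eps\varepsilon
\def\Prob{\mathbb{P}}
\def\Exp{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cJ{\mathcal{J}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\title[Intersection theorems with random restrictions]{The complete intersection theorem with random restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $t$-intersecting family of $k$-subsets of $[n]$ obeys one restriction for
each pair of sets with fewer than $t$ common elements. We ask how many of
these restrictions can be discarded at random before the complete
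intersection theorem of Ahlswede and Khachatrian fails.

For fixed $t$ and all $t<k\le(\frac12-\eps)n$ we prove that the theorem has
a sharp threshold when each restriction is kept with probability
\[
  p_0=\log\Big(\tbinom nt\tbinom nk\Big)\Big/
  \max_r\tbinom{t+r-1}{r}\tbinom{n-k-r-1}{k-t-r}\,.
\]
For $k\to\infty$ we strengthen this to a hitting time theorem. We also show
that $p_0$ is the sharp threshold for growing $t$, provided that
$t(k-t)^3=o(n)$. For $t\ge2$, earlier work located the threshold up to a
constant factor, and required $k=o(n^{1/3})$.
\end{abstract}
\maketitle

\section{Introduction}

A family $\cF\subseteq\binom{[n]}k$ is \emph{$t$-intersecting} if any two of
its members share at least $t$ elements. Erd\H{o}s, Ko and Rado~\cite{EKR}
showed in 1961 that for large $n$ the largest such families are the
\emph{stars}, which consist of all $k$-sets containing a given $t$-set. For
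smaller $n$ other families take over. Given $0\le r\le k-t$ and a set
$J\subseteq[n]$ of size $t+2r$, the family
\[
  \cG_J:=\Big\{A\in\tbinom{[n]}k\colon |A\cap J|\ge t+r\Big\}
\]
is called a \emph{Frankl family of order $r$}. After work of
Frankl~\cite{Frankl} and Wilson~\cite{Wilson}, the problem was solved by the
complete intersection theorem.

\begin{theorem}[Ahlswede \& Khachatrian~\cite{AK}]\label{thm:AK}
Let $1\le t<k<n/2$. The largest $t$-intersecting families in $\binom{[n]}k$
are the Frankl families whose order $r$ satisfies
\[
  (k-t+1)\Big(2+\frac{t-1}{r+1}\Big)\le n\le(k-t+1)\Big(2+\frac{t-1}{r}\Big)\,,
\]
where the upper bound is omitted for $r=0$.
\end{theorem}

We call these families \emph{extremal} and denote their size by $M$.

Allen, B\"ottcher, Hladk\'y and Piguet~\cite{ABHP} proposed to view an
extremal theorem as a statement about a set of restrictions, and to ask
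whether a sparse random subset of the restrictions already forces its
conclusion. They answered this question for Tur\'an's theorem. Here we
study it for Theorem~\ref{thm:AK}. The restrictions are then the edges of
the graph $\Gamma=\Gamma(n,k,t)$ on vertex set $\binom{[n]}k$ in which $A$
and $B$ are adjacent if $|A\cap B|<t$.

\begin{definition}[tight, rigid]
A spanning subgraph $R$ of $\Gamma$ \emph{detects} a family $\cF$ if some
edge of $R$ has both ends in $\cF$. We call $R$ \emph{tight} if it detects
all families with more than $M$ members, and \emph{rigid} if it detects all
families with exactly $M$ members apart from the extremal ones.
\end{definition}

Let $\Gamma_p$ contain each edge of $\Gamma$ independently with probability
$p$. \emph{For which $p$ is $\Gamma_p$ asymptotically almost surely (a.a.s.)
tight?}

For $t=1$, where $\Gamma$ is the Kneser graph, this was asked by Bollob\'as,
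Narayanan and Raigorodskii~\cite{BNR}, who found the sharp threshold for
$k=o(n^{1/3})$. Following results of Balogh, Bollob\'as and
Narayanan~\cite{BBN}, Das and Tran~\cite{DT}, and Devlin and Kahn~\cite{DK},
the sharp threshold was established for all $k$ by Balogh, Krueger and
Luo~\cite{BKL}. The remaining range of their hitting time conjecture was
recently settled by Yang~\cite{Yang}.

For $t\ge2$ the question is known as the stability problem for the
independence number of the distance graph $G(n,k,{<}t)$, and it has remained
open. We refer to~\cite{PR1,PR2,PR3} for its history. The strongest result
we know of is due to Pokhachevskiy and Raigorodskii~\cite{PR2}, who
determine the threshold up to a constant factor when
\begin{equation}\label{eq:PR}
  \min\big\{\tbinom ktk^2,\;tk^3\big\}=o(n)\,.
\end{equation}
This forces $k=o(n^{1/3})$, so that almost all pairs of $k$-sets are
disjoint and only stars are extremal.

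We solve the problem for every fixed $t$ and all $k\le(\frac12-\eps)n$. This
includes the ranges in which Frankl families of positive order are extremal.
We also find the sharp threshold for growing $t$, in a range which
contains~\eqref{eq:PR}.

The plan of the proof is taken from~\cite{ABHP}. A structural result shows
that a large family either violates so many restrictions that a union bound
over all families succeeds, or is close to one of a few known families.
Families of the second kind are counted according to the size of their
defect. The threshold turns out to be governed by defects of size one.

\smallskip
\noindent{\bf Organisation.} Section~\ref{sec:results} contains the precise
statements. In Section~\ref{sec:det} we study the edges of $\Gamma$ which
leave a Frankl family, and in Section~\ref{sec:super} we prove the
structural result. The random graph $\Gamma_p$ is analysed in
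Section~\ref{sec:fixed} for fixed $t$ and in Section~\ref{sec:growing} for
growing $t$. Section~\ref{sec:open} describes the cases we leave open.

\section{Results}\label{sec:results}

We first describe the obstruction which determines the threshold. Then we
state our results for fixed $t$ and for growing $t$. We always assume
$1\le t<k<n/2$, and logarithms are natural.

\subsection{A local obstruction}

For $0\le r\le k-t$ we put
\[
  D_r:=\binom{t+r-1}{r}\binom{n-k-r-1}{k-t-r}\,,
\]
and we define
\[
  D:=\max_rD_r\,,\qquad N:=\binom nk\,,\qquad
  L:=\log\Big(\binom ntN\Big)\,,\qquad p_0:=\frac LD\,.
\]
We say that $R\subseteq\Gamma$ is \emph{$j$-guarded} if, for every extremal
family $\cG$, every $k$-set $A\notin\cG$ has at least $j$ neighbours in
$\cG$ in the graph $R$.

\begin{proposition}\label{prop:local}
Let $\cG_J$ be a Frankl family of order $r$.
\begin{enumerate}[label=\rm(\alph*)]
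\item Each $A\notin\cG_J$ has at least $D_r$ neighbours in $\cG_J$ in the
  graph $\Gamma$, with equality if $|A\cap J|=t+r-1$.
\item The family $\cG_J$ is extremal if and only if $D_r=D$.
\item Tight graphs are $1$-guarded. Rigid graphs are $2$-guarded and tight.
\end{enumerate}
\end{proposition}

\subsection{Random restrictions for fixed $t$}

Our main result is the following.

\begin{theorem}\label{thm:fixed}
Fix $t\ge1$ and $\eps,\gamma>0$, and let $k=k(n)$ satisfy
$t<k\le(\frac12-\eps)n$. Then
\begin{equation}\label{eq:threshold}
  \lim_{n\to\infty}\Prob\big(\Gamma_p\text{ is tight}\big)=
  \lim_{n\to\infty}\Prob\big(\Gamma_p\text{ is rigid}\big)=
  \begin{cases}
    0&\text{if $p\le(1-\gamma)p_0$,}\\
    1&\text{if $p\ge(1+\gamma)p_0$.}
  \end{cases}
\end{equation}
\end{theorem}

For $k\to\infty$ we can name the very edge at which the complete
intersection theorem becomes true.

\begin{theorem}\label{thm:hitting}
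Fix $t\ge1$ and $\eps>0$, and let $k\to\infty$ with $k\le(\frac12-\eps)n$.
Insert the edges of $\Gamma$ one at a time in a uniformly random order. Then
a.a.s.\ the graph becomes tight at the step at which it becomes $1$-guarded,
and rigid at the step at which it becomes $2$-guarded.
\end{theorem}

For $t=1$ these theorems are covered by~\cite{BNR,BKL,Yang}. Both rest on
the following dichotomy, in which $e(\cF)$ is the number of edges of
$\Gamma$ inside $\cF$.

\begin{theorem}\label{thm:super}
For all $t\ge1$ and $\eps,\delta>0$ there are $c>0$ and $k_0$ with the
following property. If $k_0\le k\le(\frac12-\eps)n$ and
$\cF\subseteq\binom{[n]}k$ has $M\le|\cF|\le2M$, then
\begin{enumerate}[label=\rm(\roman*)]
\item $e(\cF)\ge cMD$, or
\item $|\cF\setminus\cG|\le\delta M$ for some Frankl family $\cG$.
\end{enumerate}
\end{theorem}

For $k=\Theta(n)$, statements of this kind are close to the removal lemmas
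of Friedgut and Regev~\cite{FR} and Lifshitz~\cite{Lif}, and we borrow their
device of passing to a biased cube and applying an invariance principle. For
$k=o(n)$ the density of $\cF$ tends to zero, and we use sharp
hypercontractivity to make up for this.

\subsection{Random restrictions for growing $t$}

Our last result allows $t$ to be as large as $k-1$.

\begin{theorem}\label{thm:growing}
Let $t=t(n)$ and $k=k(n)$ satisfy $1\le t<k$ and $t(k-t)^3=o(n)$.
Then~\eqref{eq:threshold} holds for every fixed $\gamma>0$.
\end{theorem}

Since $\binom kt\ge t(k-t)$, condition~\eqref{eq:PR} implies the hypothesis
of Theorem~\ref{thm:growing}.

\section{Deterministic estimates}\label{sec:det}

This section has two aims. We prove Proposition~\ref{prop:local}, and we
show that its part~(a) essentially survives the deletion of a small part of
the Frankl family.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
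For~(a), suppose first that $|A\cap J|=t+r-1$. Every $B\in\cG_J$ has
$|A\cap B\cap J|\ge t-1$. So $B$ is adjacent to $A$ if and only if it
consists of $J\setminus A$, of $t-1$ elements of $A\cap J$, and of $k-t-r$
elements outside $A\cup J$. There are $D_r$ such sets.

If $|A\cap J|<t+r-1$, let $\pi$ be the transposition of some
$a\in A\setminus J$ and some $j\in J\setminus A$. If $B\in\cG_J$ is adjacent
to $\pi(A)$ but not to $A$, then $a\in B$ and $j\notin B$. Hence $\pi(B)$
lies in $\cG_J$, and it is adjacent to $A$ but not to $\pi(A)$. Thus $A$ has
at least as many neighbours in $\cG_J$ as $\pi(A)$, and~(a) follows by
iterating.

For~(b), observe that
\[
  \frac{D_{r+1}}{D_r}=\frac{t+r}{r+1}\cdot\frac{k-t-r}{n-k-r-1}\,.
\]
So $D_{r+1}-D_r$ has the same sign as
$(k-t+1)\big(2+\frac{t-1}{r+1}\big)-n$. Hence $D_r$ is largest precisely for
the orders listed in Theorem~\ref{thm:AK}.

For~(c), let $\cG$ be extremal and $A\notin\cG$. If $A$ has no
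$R$-neighbour in $\cG$, then $\cG\cup\{A\}$ shows that $R$ is not tight. If
$A$ has no $R$-neighbour in $\cG\setminus\{B\}$ for some $B\in\cG$, then
$(\cG\setminus\{B\})\cup\{A\}$ is undetected. It is not $t$-intersecting,
because $D\ge2$, so $R$ is not rigid. Finally, a family of size $M+1$ spans
an edge of $\Gamma$, and so has a subfamily of size $M$ which is not
extremal. Therefore rigid graphs are tight.
\end{proof}

From here to the end of Section~\ref{sec:fixed} we fix $t$ and $\eps$, and
assume that $k\to\infty$ and $\kappa:=k/n\le\frac12-\eps$. It is enough to
argue along subsequences on which $\kappa$ converges. We speak of the
\emph{sparse case} if the limit is zero and of the \emph{dense case}
otherwise. Implied constants may depend on this limit.

Let $W:=\binom{n-k}k$. For fixed integers $i$ and $j\ge0$ we have
\begin{equation}\label{eq:binom}
  \binom{n+i}{k-j}=\Theta(\kappa^jN)\qquad\text{and}\qquad
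  \binom{n-k+i}{k-j}=\Theta(\kappa^jW)\,.
\end{equation}
For a uniformly random $k$-set $A$ and $z>0$, Hoeffding's comparison of the
hypergeometric and binomial distributions gives
$\Exp z^{|A\cap J|}\le(1-\kappa+\kappa z)^{|J|}$. Taking
$z=(1-\kappa)/\kappa$ and applying Markov's inequality, we see that a Frankl
family of order $r$ has at most
\[
  (2\kappa)^t\big(4\kappa(1-\kappa)\big)^rN
\]
members. Stars have $\Theta(\kappa^tN)$ members. Call a Frankl family
\emph{large} if it has at least $M/2$ members. It follows that large Frankl
families have order at most some constant $r_0$, and that in the sparse case
they are stars. Together with~\eqref{eq:binom} this gives
\begin{equation}\label{eq:MD}
  M=\Theta(\kappa^tN)\qquad\text{and}\qquad D=\Theta(\kappa^tW)\,,
\end{equation}
and $D_r=\Theta(D)$ whenever $r$ is the order of a large Frankl family.

Since $\log N\ge k\log(1/\kappa)$ and $k\to\infty$, we have $n=N^{o(1)}$.
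Moreover $W\ge(\frac{1-\kappa}\kappa)^k$ and $N\le(e/\kappa)^k$, and the
degree $\Delta$ of $\Gamma$ is $O(n^tW)$. So there is a constant $c_0>0$
such that, for large $n$,
\begin{equation}\label{eq:sizes}
  L=(1+o(1))\log N\,,\qquad D\ge N^{2c_0}\,,\qquad\Delta\le N^{o(1)}D\,.
\end{equation}
In particular $p_0=o(1)$.

\smallskip

We shall need some Fourier analysis, for which~\cite{OD} is a reference. Let
$0<\rho<\frac12$. We write $x\sim\mu_\rho$ if $x$ contains each element of
the ground set independently with probability $\rho$. We write $\hat f(S)$
for the Fourier coefficients of $f$ with respect to $\mu_\rho$. We write
$(x,x')\sim\nu_\rho$ if each element independently lies only in $x$, only in
$x'$, or in neither, with probabilities $\rho$, $\rho$ and $1-2\rho$. Then
\begin{equation}\label{eq:fourier}
  \Exp_{\nu_\rho}f(x)g(x')
  =\sum_S\Big(-\frac\rho{1-\rho}\Big)^{|S|}\hat f(S)\hat g(S)\,.
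\end{equation}
The following sharp hypercontractive inequality is due to Lata{\l}a and
Oleszkiewicz; see~\cite{Wolff} and~\cite[Section~10.2]{OD}.

\begin{theorem}\label{thm:hyper}
Let $0<\rho,\eta<\frac12$ and $e^{-u}=\rho/(1-\rho)$. If
$\sigma^2\le\sinh(\eta u)/\sinh((1-\eta)u)$, then every real function $f$
satisfies
\[
  \sum_S\sigma^{2|S|}\hat f(S)^2\le
  \big(\Exp_{\mu_\rho}|f|^{1/(1-\eta)}\big)^{2-2\eta}\,.
\]
\end{theorem}

We now fix a bias $\rho_1$ and an exponent $\eta$. In the dense case let
$\rho_1$ be a constant strictly between $\lim\kappa$ and $\frac12$. The
ratio in Theorem~\ref{thm:hyper} tends to $1$ as $\eta\to\frac12$, so we can
choose a constant $\eta<\frac12$ for which it is at least $e^{-u}$. In the
sparse case let $\rho_1:=2\kappa$ and $\eta:=1/\log(1/\kappa)$. Then
$\eta u\to1$, and the ratio is at least $e^{-u}(e^{2\eta u}-1)\ge2e^{-u}$
for large $n$. Hence every $f$ with values in $[0,1]$ satisfies
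\begin{equation}\label{eq:hyper}
  \sum_S\Big(\frac{b\rho_1}{1-\rho_1}\Big)^{|S|}\hat f(S)^2
  \le(\Exp f)^{2-2\eta}
\end{equation}
with respect to $\mu_{\rho_1}$, where $b=1$ in the dense case and $b=2$ in
the sparse case.

The \emph{lift} of a family $\cA$ of $a$-sets is the function which maps a
set $x$ to the proportion of its $a$-subsets that lie in $\cA$, and to $0$
if $|x|<a$. Its expectation under $\mu_\rho$ is $\Prob(|x|\ge a)$ times the
density of $\cA$.

\begin{lemma}\label{lem:disjoint}
Let $|\Omega|=n-O(1)$ and $a,a'=k-O(1)$. Let $\cA\subseteq\binom\Omega a$
and $\cB\subseteq\binom\Omega{a'}$ have densities $\alpha$ and $\beta$, and
let $(A,B)$ be a uniformly random pair of disjoint subsets of $\Omega$ of
sizes $a$ and $a'$. Then, for large $n$,
\[
  \Prob(A\in\cA,\,B\in\cB)\le2(\alpha\beta)^{1-\eta}\,.
\]
\end{lemma}

\begin{proof}
Let $f$ and $g$ be the lifts of $\cA$ and $\cB$, and let
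$(x,x')\sim\nu_{\rho_1}$. With probability at least $\frac12$ we have
$|x|\ge a$ and $|x'|\ge a'$. Conditional on this event, uniformly chosen
subsets $A\subseteq x$ and $B\subseteq x'$ of sizes $a$ and $a'$ form a
uniformly random disjoint pair, by symmetry. So the probability in question
is at most $2\Exp f(x)g(x')$. Now apply~\eqref{eq:fourier}, the
Cauchy--Schwarz inequality and~\eqref{eq:hyper}.
\end{proof}

\begin{lemma}\label{lem:expansion}
For every $\gamma\in(0,1)$ there is $\delta\in(0,\frac12)$ such that the
following holds for large $n$. Let $\cG$ be a large Frankl family of order
$r$, and let $\cB\subseteq\cG$ have $|\cB|\le\delta M$. Then at most
$\gamma|\cB|$ sets $A\notin\cG$ have fewer than $(1-\gamma)D_r$ neighbours
in $\cG\setminus\cB$ in the graph $\Gamma$.
\end{lemma}

\begin{proof}
Let $\cG=\cG_J$, and call the sets $A$ in question \emph{poor}.

\smallskip
\noindent{\sl Sparse case.} Here $|J|=t$, $|\cG|=M$ and $D_r=D$. Fix
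$P\subsetneq J$. A set $A$ with $A\cap J=P$ is adjacent to each $B\in\cG$
for which $B\setminus J$ is disjoint from $A$. There are
$\binom{n-k-t+|P|}{k-t}=(1-o(1))D$ such $B$. If $A$ is poor, then a
proportion of at least $\gamma/2$ of them lie in $\cB$.

Let $\alpha$ be the proportion of poor sets among the sets with
$A\cap J=P$, and let $\beta:=|\cB|/M$. Lemma~\ref{lem:disjoint}, applied on
$[n]\setminus J$, gives $\alpha\gamma/2\le2(\alpha\beta)^{1-\eta}$. Choose
$\delta$ with $4\sqrt\delta/\gamma\le e^{-t-1}$. Then
\[
  \alpha\le\beta\big(4\beta^{1-2\eta}/\gamma\big)^{1/\eta}
  \le\beta\kappa^{t+1}\,.
\]
So by~\eqref{eq:MD} there are at most $\beta\kappa^{t+1}N=O(\kappa|\cB|)$
poor sets in total.

\smallskip
\noindent{\sl Dense case.} The \emph{type} of an edge $AB$ with
$A\notin\cG$ and $B\in\cG$ is the triple
$\big(A\cap J,\,B\cap J,\,|(A\cap B)\setminus J|\big)$. There are $O(1)$
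types. If $A$ is poor, then by Proposition~\ref{prop:local}(a) a proportion
of more than $\gamma$ of its edges into $\cG$ end in $\cB$. So the same is
true for its edges of some single type, and we assign $A$ to that type.

Let $\cA$ be the family of poor sets assigned to the type $(P,Q,i)$, and let
$AB$ be a uniformly random edge of this type. Then
$\Prob(A\in\cA,\,B\in\cB)\ge\gamma|\cA|/N$. On the other hand, condition on
$I:=(A\cap B)\setminus J$. The parts of $A$ and $B$ outside $J\cup I$ form a
uniformly random disjoint pair, and each of them ranges over $\Theta(N)$
sets by~\eqref{eq:binom}. So Lemma~\ref{lem:disjoint} gives
\[
  \gamma\frac{|\cA|}N\le C\Big(\frac{|\cA|}N\cdot\frac{|\cB|}N\Big)^{1-\eta}
\]
for a constant $C$ which does not depend on $\delta$. Hence
$|\cA|\le(C\delta^{1-2\eta}/\gamma)^{1/\eta}|\cB|$. As $\eta<\frac12$ is
constant, it remains to sum over the types and take $\delta$ small.
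\end{proof}

\section{Families which violate few restrictions}\label{sec:super}

In order to prove Theorem~\ref{thm:super} we need two further results from
the literature. The first is a weak form of the stability version of
Theorem~\ref{thm:AK}.

\begin{theorem}[Ellis, Keller \& Lifshitz~\cite{EKL}]\label{thm:EKL}
For all $t\ge1$ and $\xi,\delta>0$ there is $\lambda>0$ such that the
following holds for large $n$ and $\xi\le k/n\le\frac12-\xi$. If
$\cF\subseteq\binom{[n]}k$ is $t$-intersecting and $|\cF|\ge M-\lambda N$,
then $|\cF\setminus\cG|\le\delta N$ for some Frankl family $\cG$.
\end{theorem}

A function $\phi$ is \emph{$(\sigma,\tau)$-regular} with respect to
$\mu_\rho$ if $\sum_{S\ni i}\sigma^{2|S|}\hat\phi(S)^2\le\tau$ for each
element $i$ of the ground set. The second result is a special case of a
theorem of Mossel, which builds on the invariance principle of~\cite{MOO}.

\begin{theorem}[Mossel~\cite{Mossel}]\label{thm:mossel}
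For all $\xi,\lambda>0$ there are $\tau,c>0$ such that the following holds
for $\xi\le\rho\le\frac12-\xi$. If $\phi$ and $\psi$ take values in $[0,1]$,
have $\mu_\rho$-expectation at least $\lambda$ and are $(1,\tau)$-regular,
then $\Exp_{\nu_\rho}\phi(x)\psi(x')\ge c$.
\end{theorem}

Both parts of the next lemma are standard (compare~\cite{FR,Jones}). We
include the proofs because we need bounds which are uniform in $\rho$. For
$P\subseteq J\subseteq[n]$ let $\phi_P(z):=\phi(P\cup z)$, where
$z\subseteq[n]\setminus J$.

\begin{lemma}\label{lem:regular}\leavevmode
\begin{enumerate}[label=\rm(\alph*)]
\item There is $\sigma=\sigma(\xi,\lambda)<1$ such that
  Theorem~\ref{thm:mossel} holds for $(\sigma,\tau)$-regular functions, with
  $c/2$ in place of $c$.
\item For all $\sigma,\tau,\zeta\in(0,1)$ there is $j_0$ with the following
  property. For every $\rho$ and every $\phi\colon2^{[n]}\to[0,1]$ there is
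  a set $J$ with $|J|\le j_0$ such that, for $x\sim\mu_\rho$, the function
  $\phi_{x\cap J}$ is $(\sigma,\tau)$-regular with probability at least
  $1-\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(a), apply to $\phi$ and $\psi$ the noise operator which multiplies the
coefficient at $S$ by $\sigma^{|S|}$. The resulting functions satisfy the
hypotheses of Theorem~\ref{thm:mossel}. By~\eqref{eq:fourier}, the
expectation under $\nu_\rho$ changes by at most
$\max_d(1-2\xi)^d(1-\sigma^{2d})$. This is less than $c/2$ if $\sigma$ is
close to $1$.

For~(b), put
\[
  \Phi(J):=\sum_{S\subseteq[n]}\sigma^{2|S\setminus J|}\hat\phi(S)^2
  =\Exp\sum_{S\subseteq[n]\setminus J}\sigma^{2|S|}
  \widehat{\phi_{x\cap J}}(S)^2\in[0,1]\,.
\]
Start with $J=\emptyset$. If $J$ does not have the required property, choose
for each irregular $\phi_P$ an element which witnesses this, and add these at
most $2^{|J|}$ elements to $J$. The terms of the first sum in which $S$
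contains a new element add up to at least $\zeta\tau$. Each of them grows by
a factor of at least $\sigma^{-2}$, and the other terms do not change. So
$\Phi$ increases by at least $(\sigma^{-2}-1)\zeta\tau$, and the process
stops after a bounded number of steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Suppose that the theorem fails for some $t$, $\eps$ and $\delta<1$. Then
there is a sequence of families $\cF$ with $k\to\infty$, $M\le|\cF|\le2M$
and $e(\cF)=o(MD)$, none of which satisfies~(ii). We may assume that
$\kappa$ converges. Let $\alpha:=|\cF|/N$. By~\eqref{eq:MD} we have
$\alpha=\Theta(\kappa^t)$ and
\begin{equation}\label{eq:few}
  e(\cF)=o(\alpha^2NW)\,.
\end{equation}
In the sparse case set $\rho:=\frac13$ and $k_1:=n/4$. In the dense case set
$\rho:=\kappa+n^{-1/3}$ and $k_1:=k$. In both cases $\rho$ is bounded away
from $0$ and $\frac12$, and $x\sim\mu_\rho$ a.a.s.\ has $|x|\ge k_1$. Let
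$f$ be the lift of $\cF$. Define $h(x):=f(x)/\alpha$ if $|x|\ge k_1$, and
$h(x):=0$ otherwise. Then $\Exp_{\mu_\rho}h=1-o(1)$.

\begin{claim}\label{cl:L2}
We have $\Exp_{\mu_\rho}h^2=O(1)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:L2}]
In the dense case $h$ is bounded. In the sparse case let $x\sim\mu_{1/3}$,
and obtain $y$ by keeping each element of $x$ independently with probability
$6\kappa$. Then $y\sim\mu_{\rho_1}$. If $|x|\ge n/4$ and $n$ is large, then
\[
  \Exp\big(f(y)\mid x\big)=\Prob\big(|y|\ge k\mid x\big)f(x)\ge f(x)/2\,.
\]
The squared correlation of the events $i\in x$ and $i\in y$ is
$2\rho_1/(1-\rho_1)$. So the second moment of $\Exp(f(y)\mid x)$ is the
left-hand side of~\eqref{eq:hyper}, which is at most $\alpha^{2-2\eta}$.
Hence $\Exp h^2\le4\alpha^{-2\eta}$. This is bounded, because
$\alpha=\Theta(\kappa^t)$ and $\eta=1/\log(1/\kappa)$.
\end{proof}

Let $\lambda>0$ be a small constant, to be specified at the end. By
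Claim~\ref{cl:L2} there is a constant $K$ such that the values of $h$ above
$K$ contribute at most $\lambda$ to $\Exp h$. Put $\phi:=\min\{h,K\}/K$.
Take $\sigma$ and $\tau$ from Lemma~\ref{lem:regular}(a) for functions with
expectation at least $\lambda/K$. Then take $J$ from
Lemma~\ref{lem:regular}(b) with $\zeta:=\lambda/K$, so that $|J|=O(1)$. Let
\[
  \cJ:=\big\{P\subseteq J\colon\phi_P\text{ is $(\sigma,\tau)$-regular and }
  \Exp\phi_P\ge\lambda/K\big\}\,.
\]
The sets $x$ with $x\cap J\notin\cJ$ contribute at most
$\lambda+K(\zeta+\lambda/K)=3\lambda$ to $\Exp h$.

\begin{claim}\label{cl:inter}
For large $n$, any $P,Q\in\cJ$, equal or not, satisfy $|P\cap Q|\ge t$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:inter}]
Suppose that $|P\cap Q|<t$. Draw $(z,z')\sim\nu_\rho$ on $[n]\setminus J$,
and let $x:=P\cup z$ and $x':=Q\cup z'$. If both $x$ and $x'$ have at least
$k_1$ elements, choose $k$-sets $A\subseteq x$ and $B\subseteq x'$ uniformly
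at random. Any pair $(A,B)$ so produced is an edge of $\Gamma$. By
Lemma~\ref{lem:regular}(a), the probability of producing two members of
$\cF$ is
\[
  \alpha^2\,\Exp h(x)h(x')\ge\alpha^2K^2\,\Exp\phi_P(z)\phi_Q(z')
  =\Omega(\alpha^2)\,.
\]
Now fix $P',Q'\subseteq J$ and let $s:=|P'|+|Q'|$. The probability of
producing a pair with $A\cap J=P'$ and $B\cap J=Q'$ is $O(\kappa^s)$. This
is trivial in the dense case, and follows from $|x|,|x'|\ge n/4$ in the
sparse case. Conditional on this event, $(A\setminus J,B\setminus J)$ is
uniformly distributed on the disjoint pairs of the appropriate sizes.
By~\eqref{eq:binom} there are $\Theta(\kappa^sNW)$ of these. So each single
pair is produced with probability $O(1/(NW))$. It follows that
$e(\cF)=\Omega(\alpha^2NW)$, contrary to~\eqref{eq:few}.
\end{proof}

It remains to pass from $x$ back to the members of $\cF$. Draw
$x\sim\mu_\rho$ conditional on $|x|\ge k_1$, choose a $k$-set $A\subseteq x$
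uniformly, and condition on $A\in\cF$. Then $A$ is uniform in $\cF$. Given
$A$, the size of $x$ has its original conditioned binomial distribution, and
$x$ is a uniformly random superset of $A$ of this size. The law of $x$ has
density $h/\Exp h$ with respect to $\mu_\rho$, and so
\begin{equation}\label{eq:planted}
  \Prob(x\cap J\notin\cJ)\le3\lambda+o(1)\,.
\end{equation}

\smallskip
\noindent{\sl Dense case.} As $\rho-\kappa=o(1)$, we a.a.s.\ have
$x\cap J=A\cap J$. By~\eqref{eq:planted} the family
$\cF':=\{A\in\cF\colon A\cap J\in\cJ\}$ therefore satisfies
$|\cF\setminus\cF'|\le4\lambda|\cF|\le8\lambda M$. It is $t$-intersecting by
Claim~\ref{cl:inter}. Recall that $M=\Theta(N)$. If $\lambda\le\delta/16$ is
small enough, then Theorem~\ref{thm:EKL} yields a Frankl family $\cG$ with
$|\cF'\setminus\cG|\le\delta M/2$. So~(ii) holds, a contradiction.

\smallskip
\noindent{\sl Sparse case.} Let $\theta:=\frac13(\frac23)^t$. Call a set
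$P\subseteq J$ with $|P|\le t$ \emph{good} if
$\Prob(P\cup y\notin\cJ)\le\theta$, where $y\sim\mu_{1/3}$ on
$J\setminus P$.

Suppose that $P$ and $Q$ are good, and draw $(z,z')\sim\nu_{1/3}$ on
$J\setminus(P\cup Q)$. The set $z$ is distributed as $y$ conditional on
avoiding $Q$, an event of probability at least $(\frac23)^t$. Hence
$\Prob(P\cup z\notin\cJ)\le\frac13$, and likewise for $Q\cup z'$. So with
positive probability both sets are in $\cJ$. Their intersection is
$P\cap Q$, and Claim~\ref{cl:inter} gives $|P\cap Q|\ge t$. Thus there is at
most one good set, and it has exactly $t$ elements.

Only $O(\kappa^{t+1}N)=o(M)$ sets of size $k$ meet $J$ in more than $t$
elements. Given $A$, the law of $(x\setminus A)\cap J$ is within total
variation distance $o(1)$ of $\mu_{1/3}$ on $J\setminus A$. So
by~\eqref{eq:planted} the set $A\cap J$ is good for all but at most
$(3\lambda/\theta+o(1))|\cF|$ members $A$ of $\cF$. With
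$\lambda:=\theta\delta/10$ we conclude that all but at most $\delta M$
members of $\cF$ lie in one star. Again~(ii) holds, a contradiction.
\end{proof}

\section{Tight random graphs for fixed $t$}\label{sec:fixed}

We now combine Theorem~\ref{thm:super} and Lemma~\ref{lem:expansion}.

\begin{proof}[Proof of Theorems~\ref{thm:fixed} and~\ref{thm:hitting}]
Subsequences on which $k$ is bounded are covered by
Theorem~\ref{thm:growing}, whose proof does not use this section. So we
assume that $k\to\infty$ and that $\kappa$ converges. By monotonicity we may
assume $\gamma\le\min\{c_0/12,1/4\}$, with $c_0$ from~\eqref{eq:sizes}. Let
$\delta$ be given by Lemma~\ref{lem:expansion}, and let $c$ be given by
Theorem~\ref{thm:super} for this $\delta$. Put $p_\pm:=(1\pm\gamma)p_0$.

Give the edges of $\Gamma$ independent uniform labels in $[0,1]$, and let
$\Gamma_p$ consist of the edges with label at most $p$. By
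Proposition~\ref{prop:local}(c), both theorems follow once we show that
a.a.s.\ the following two statements hold.
\begin{enumerate}[label=(\Alph*)]
\item The graph $\Gamma_{p_-}$ is not $1$-guarded, and $\Gamma_{p_+}$ is
  $2$-guarded.
\item For every $p\in[p_-,p_+]$, if $\Gamma_p$ is $1$-guarded then it is
  tight, and if it is $2$-guarded then it is rigid.
\end{enumerate}

For~(A), fix an extremal family $\cG_J$ of order $r$. There are
$N^{1-o(1)}$ sets $A$ with $|A\cap J|=t+r-1$. Each of them independently has
no $\Gamma_{p_-}$-neighbour in $\cG_J$ with probability
$(1-p_-)^D=N^{-1+\gamma+o(1)}$. So a.a.s.\ this happens to one of them. On
the other hand there are $n^{O(1)}$ extremal families. So the probability
that $\Gamma_{p_+}$ is not $2$-guarded is at most
\[
  n^{O(1)}N(1+p_+D)(1-p_+)^{D-1}=N^{-\gamma+o(1)}\,.
\]

For~(B) it suffices to consider families $\cF$ of size $M$ or $M+1$. We say
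that $\cF$ is \emph{close} to a Frankl family $\cG$ if
$|\cF\setminus\cG|\le\delta M$. In that case $\cG$ is large. We treat
separately the families which are close to no Frankl family, to a
non-extremal one, and to an extremal one.

\begin{claim}\label{cl:far}
A.a.s.\ $\Gamma_{p_-}$ detects every $\cF$ which is close to no Frankl
family.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:far}]
By~\eqref{eq:MD} there are at most
$2(eN/M)^{M+1}=\exp\big(O(M\log(1/\kappa))\big)$ families to consider. By
Theorem~\ref{thm:super}, each is undetected with probability at most
\[
  \exp(-p_-cMD)\le\exp\big(-\tfrac12ckM\log(1/\kappa)\big)\,.
\]
Since $k\to\infty$, the union bound proves the claim.
\end{proof}

An \emph{exchange of size $m$} is a triple $(\cG,\cA,\cB)$, where $\cG$ is a
large Frankl family, $\cA$ is a family of $m\le\delta M$ sets outside $\cG$,
and $\cB\subseteq\cG$ has $|\cB|\le m$. It is \emph{free} if $\Gamma_{p_-}$
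has no edge between $\cA$ and $\cG\setminus\cB$. If $\cG$ has order $r$,
then by Lemma~\ref{lem:expansion} the graph $\Gamma$ has at least
$(1-\gamma)^2mD_r$ such edges. Therefore
\begin{equation}\label{eq:free}
  \Prob\big((\cG,\cA,\cB)\text{ is free}\big)\le N^{-(1-3\gamma)mD_r/D}\,.
\end{equation}

\begin{claim}\label{cl:nonextremal}
A.a.s.\ $\Gamma_{p_-}$ detects every $\cF$ which is close to a non-extremal
Frankl family.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:nonextremal}]
Let $j:=t+2r_0$. Membership in a large Frankl family $\cG$ is decided by $j$
elements of $[n]$, so $|\cG|/N$ is an integer multiple of
$1/\big(n(n-1)\cdots(n-j+1)\big)$. Hence $M-|\cG|\ge N/n^j$ if $\cG$ is
large but not extremal. If $\cF$ is undetected and close to such a $\cG$,
then $(\cG,\cF\setminus\cG,\cG\setminus\cF)$ is a free exchange of size
$m\ge N/n^j$. The number of exchanges of such a size $m$ is at most
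$n^{O(1)}(eN/m)^{2m}=n^{O(m)}$. By~\eqref{eq:free} each is free with
probability $N^{-\Omega(m)}$. As $n=N^{o(1)}$, the sum over $m$ tends to
zero.
\end{proof}

For extremal families, the bound~\eqref{eq:free} alone is too weak to beat
the $N^m/m!$ choices of $\cA$. We gain the missing factor from edges which a
minimal exchange is forced to contain, as in the classical treatment of
matchings in random graphs by Erd\H{o}s and R\'enyi.

\begin{claim}\label{cl:extremal}
A.a.s.\ there is no free exchange $(\cG,\cA,\cB)$ of size $m\ge2$ such that
$\cG$ is extremal, $|\cB|\in\{m-1,m\}$, and each member of $\cB$ has at
least two $\Gamma_{p_+}$-neighbours in $\cA$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:extremal}]
Fix $\cG$, $\cA$ and $\ell\in\{m-1,m\}$. For $B\in\cG$ let $d(B)$ be the
number of its $\Gamma$-neighbours in $\cA$. Then $B$ has at least two
$\Gamma_{p_+}$-neighbours in $\cA$ with probability at most $p_+^2d(B)^2$.
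Since $d(B)\le m$ and $\sum_Bd(B)\le m\Delta$, we obtain
from~\eqref{eq:sizes} that
\[
  \sum_{B\in\cG}p_+^2d(B)^2\le m^2p_+^2\Delta\le m^2N^{-c_0}\,.
\]
For fixed $\cB$, the conditions on the individual members of $\cB$ and the
condition of being free concern pairwise disjoint sets of edges. They are
therefore independent. We now use~\eqref{eq:free} with $D_r=D$, and sum over
all $\cB$ of size $\ell$ and all $\cA$ of size $m$. For each $\cG$, the
expected number of exchanges as in the claim is at most
\[
  \frac{N^m}{m!}\cdot N^{-(1-3\gamma)m}\cdot\frac{(m^2N^{-c_0})^\ell}{\ell!}
  \le\big(e^2N^{3\gamma-c_0/2}\big)^m\le\big(e^2N^{-c_0/4}\big)^m\,.
\]
Here we used $m^{2\ell}\le e^{2m}m!\,\ell!$ and $\ell\ge m/2$. The sum over
$m$, $\ell$ and the $N^{o(1)}$ extremal families tends to zero.
\end{proof}

Assume that the conclusions of the three claims hold, and let
$p\in[p_-,p_+]$. Suppose that $\Gamma_p$ does not detect $\cF$. By
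Claims~\ref{cl:far} and~\ref{cl:nonextremal}, the family $\cF$ is close to
an extremal family $\cG$. For $\cA\subseteq\cF\setminus\cG$ let
$\partial\cA$ be the set of $\Gamma_p$-neighbours of $\cA$ in $\cG$. Note
that $\partial(\cF\setminus\cG)\subseteq\cG\setminus\cF$.

Suppose first that $|\cF|=M+1$ and that $\Gamma_p$ is $1$-guarded. Then
$|\cG\setminus\cF|<|\cF\setminus\cG|$, so there is a minimal
$\cA\subseteq\cF\setminus\cG$ with $|\partial\cA|<|\cA|$. Since $\Gamma_p$
is $1$-guarded, $|\cA|\ge2$. By minimality $|\partial\cA|=|\cA|-1$, and
removing one set from $\cA$ does not change $\partial\cA$. So each member of
$\partial\cA$ has at least two neighbours in $\cA$. Thus
$(\cG,\cA,\partial\cA)$ contradicts Claim~\ref{cl:extremal}.

Suppose next that $|\cF|=M$, that $\cF\neq\cG$, and that $\Gamma_p$ is
$2$-guarded. Take a minimal non-empty $\cA\subseteq\cF\setminus\cG$ with
$|\partial\cA|\le|\cA|$. As before, $|\cA|\ge2$, minimality gives
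$|\partial\cA|=|\cA|$, and each member of $\partial\cA$ has at least two
neighbours in $\cA$. This also contradicts Claim~\ref{cl:extremal}, and~(B)
is proved.
\end{proof}

\section{Tight random graphs for growing $t$}\label{sec:growing}

The proof of Theorem~\ref{thm:growing} follows the same plan, but it is
elementary. Throughout this section let $s:=k-t$ and $q:=s/(n-t)$, and
assume that $ts^3=o(n)$. Then $ts^2q=o(1)$ and $k=o(n)$. For large $n$ the
extremal families are the stars, and
\[
  M=\binom{n-t}{s}\ge n-t\,,\qquad
  M\ge D=\binom{n-k-1}s\ge\big(1-(s+1)q\big)M=(1-o(1))M\,.
\]
A set of size $t+i$ is contained in at most $q^iM$ sets of size $k$. From
$\binom nt\le N$ and $k\log(n/k)\le\log N\le k\log(en/k)$ we get
\begin{equation}\label{eq:small}
  N/M\le\tbinom nt\le e^{L/2}\le N\,,\qquad k=o(L)\,,\qquad L=o(n)\,.
\end{equation}
In particular $p_0=o(1)$.

The next lemma replaces Theorem~\ref{thm:super}. It is a robust form of the
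classical argument which starts from two members with smallest intersection
(see, e.g.,~\cite{Frankl}).

\begin{lemma}\label{lem:small}
Fix $0<\delta\le\frac14$ and let $n$ be large. If $|\cF|=M$ and
$e(\cF)\le\delta^2M^2/64$, then $|\cF\setminus\cG|\le\delta M$ for some star
$\cG$.
\end{lemma}

\begin{proof}
Call a member of $\cF$ \emph{typical} if it has at most $\delta M/8$
neighbours in $\cF$. At most $\delta M/4$ members are not typical. Choose
distinct typical sets $A$ and $B$ for which $z:=|A\cap B|$ is smallest, and
write $\max\{z,t\}=t+w$. Let $\cC$ consist of the other typical sets which
are adjacent to neither $A$ nor $B$. Then $|\cC|\ge(1-\delta/2)M-2$, and
each $C\in\cC$ shares at least $t+w$ elements with each of $A$ and $B$.
Since $\cC$ is not empty, $|A\setminus B|=|B\setminus A|\le2s$.

Suppose that $C\in\cC$ misses exactly $j$ elements of $A\cap B$. Then it has
at least $i:=t+w-z+j\ge j$ elements in each of $A\setminus B$ and
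$B\setminus A$. So it contains one of at most $\binom zj(2s)^{2i}$ sets of
size $z-j+2i=t+w+i$. As $\binom zj\le\binom{t+w}j\le2^wt^i$, the number of
such $C$ is at most
\[
  (2q)^w(4ts^2q)^iM\,.
\]
Sum this over $j$. The terms with $w+i>0$ add up to $o(M)$. So all but
$o(M)$ members of $\cC$ have $w=i=0$, which means that $z=t$ and $j=0$.
These members lie in the star $\cG_{A\cap B}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growing}]
We may assume that $\gamma<1$. By Proposition~\ref{prop:local}(c) it is
enough to prove the $0$-statement for tightness and the $1$-statement for
rigidity.

\smallskip
\noindent{\sl The $0$-statement.} Let $p:=(1-\gamma)p_0$. Consider the pairs
$(T,A)$ of disjoint sets with $|T|=t$ and $|A|=k$. Since
$\binom{n-t}k=e^{-o(k)}N$, there are $e^{L-o(L)}$ of them. Let $X$ count the
pairs for which $A$ has no $\Gamma_p$-neighbour in the star $\cG_T$. Each of
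these events concerns the same number of edges, which lies between $D$ and
$M$. So each has the same probability $\pi=e^{-(1-\gamma+o(1))L}$, and
$\Exp X\to\infty$.

Take two different pairs $(T,A)$ and $(T',A')$. If $A\neq A'$, then their
events share at most the edge $AA'$, and both occur with probability at most
$\pi^2/(1-p)$. If $A=A'$, then they share at most $qM$ edges, and both occur
with probability at most $\pi^2e^{o(L)}$. By~\eqref{eq:small}, the second
case accounts for a proportion of at most $1/\binom{n-t}k\le e^{-L/2+o(L)}$
of all choices. Hence $\Exp X^2=(1+o(1))(\Exp X)^2$. So a.a.s.\ $X>0$, and
$\Gamma_p$ is not tight.

\smallskip
\noindent{\sl The $1$-statement.} As $D\le M$, it suffices to take
$p:=(1+\gamma)L/M$. Let $\delta:=\gamma/4$. We show that a.a.s.\ $\Gamma_p$
detects every family $\cF$ of size $M$ which is not a star.

First consider the families with $e(\cF)>\delta^2M^2/64$. Call $A\in\cF$
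\emph{popular} if it shares at least $t$ elements with at least $\delta M$
members of $\cF$, and let $b$ be the number of members which are not
popular. Then $e(\cF)\ge(1-\delta)bM/2$. We average the two lower bounds on
$e(\cF)$, giving weight $1-\delta$ to the last one. Since
$(1+\gamma)(1-\delta)^2\ge1$, this yields
\begin{equation}\label{eq:energy}
  p\,e(\cF)\ge bL/2+\delta^3LM/64\,.
\end{equation}

We now count the families with a given $b$. Let
$a:=\lceil2\delta^{-1}\log M\rceil$. A random choice shows that there is a
list of $a$ members of $\cF$ such that each popular set shares at least $t$
elements with one of them. Given the list, this leaves at most $a2^kM$
candidates for the popular sets. By~\eqref{eq:small} we have
$\binom Nb\le(eN/b)^b\le e^{bL/2+M}$. So the number of families is at most
\[
  N^a\big(ea2^k\big)^M\binom Nb\le\exp\big(bL/2+o(LM)\big)\,,
\]
where we used $k=o(L)$ and $\log M\le L$. By~\eqref{eq:energy} and the union
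bound over $b\le M$, a.a.s.\ all these families are detected.

By Lemma~\ref{lem:small}, every remaining $\cF$ has
$1\le m:=|\cF\setminus\cG|\le\delta M$ for some star $\cG$. If $\cF$ is
undetected, then $\cA:=\cF\setminus\cG$ has at most $m$ neighbours in $\cG$
in the graph $\Gamma_p$. For fixed $\cG$ and $\cA$, and for large $n$, this
has probability at most
\[
  \sum_{\ell=0}^m\binom M\ell(pm)^\ell(1-p)^{m(D-m)}
  \le(epM)^me^{-pm(D-m)}\le\big(2eL\,e^{-(1+\gamma/3)L}\big)^m\,.
\]
There are at most $\binom ntN^m\le e^{Lm}$ choices of $\cG$ and $\cA$. Since
$L\to\infty$, the sum over $m\ge1$ tends to zero.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:AK} has no asymptotic hypotheses, and our results leave two
parts of its range uncovered.

\smallskip
\noindent{\bf Large $t$ and large $k$.}
We do not know the threshold when $t\to\infty$ and $t(k-t)^3$ is not $o(n)$.
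The regularity argument of Section~\ref{sec:super} gives a very poor
dependence of $c$ on $t$ in Theorem~\ref{thm:super}. Is $p_0$ still the
sharp threshold whenever $n\ge Ckt$, for some absolute constant $C$?

\smallskip
\noindent{\bf Sets of size close to $n/2$.}
If $t\ge2$ and $k/n\to\frac12$, then the order of the extremal families is
unbounded, and Lemma~\ref{lem:disjoint} degenerates. For $t=1$ this range
was handled in~\cite{BKL}. Does Theorem~\ref{thm:hitting} hold for fixed
$t\ge2$ and all $n>2k$?

\end{document}
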